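\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title[Jet schemes of toric varieties and Murphy's law]{Jet schemes of toric varieties and Murphy's law\\
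\vspace{0.5cm}
Espaces de jets des variétés toriques et loi de Murphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m\geq 2$. We prove that any singularity of a variety defined over $\Qb$ appears, up to a smooth factor, on the principal component of the $m$-th jet scheme of almost every isolated cyclic quotient singularity of large dimension. The same holds in each fixed dimension $d\geq 17$ once $m$ is large. For $m=1$ some singularities appear on no component, whatever the toric variety.

\vskip 0.5\baselineskip

\noindent RÉSUMÉ. Soit $m\geq 2$. On montre que toute singularité d'une variété définie sur $\Qb$ apparaît, à un facteur lisse près, sur la composante principale de l'espace des $m$-jets de presque toute singularité quotient cyclique isolée de grande dimension. Il en va de même en toute dimension fixée $d\geq 17$ dès que $m$ est grand. Pour $m=1$, certaines singularités n'apparaissent sur aucune composante, quelle que soit la variété torique.
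\end{abstract}

\maketitle

\section{Introduction}

Arcs entered singularity theory with Nash \cite{N}. Their truncations, the jets, have since become a standard tool in motivic integration \cite{DL} and in the study of singularities of the minimal model program \cite{Mu}. On a toric variety the families of arcs are governed by the lattice points of a cone (\cite{I}, \cite{IK}), and so are the jets that lift to arcs \cite{CG}. The jet schemes $X_m$ themselves are much less understood. They are irreducible when the normal toric variety $X$ is a local complete intersection \cite{Mu}, and their components are known for matrices of rank one (\cite{KS}, \cite{Do}). For toric surfaces, which are the cyclic quotient singularities of dimension two, Mourtada has listed all the components in terms of a continued fraction (\cite{Mo1}, \cite{Mo2}).

One component is always present: the \emph{principal component} $P_m(X)$, the closure of the set of jets of the smooth locus. It is well behaved in the cases that have been computed. For matrices of rank one, $P_1(X)$ is Cohen--Macaulay \cite{J}. For generic determinantal varieties, the Hilbert series of $P_m(X)$ is a power of that of $X$ (\cite{GJS}, \cite{XZ}). See also \cite{DFMM} for the reduced arc rings of toric varieties. It is thus natural to ask whether the components of toric jet schemes have a tame geometry in every dimension.

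We show that they are as complicated as possible, already for the quotients $X=\A^d/\mu_p$, $p$ prime, with an isolated singular point. In the language of Vakil \cite{V}, they satisfy Murphy's law for varieties. More precisely, fix a singularity of a variety defined over $\Qb$. Theorem \ref{main} says that it appears on $P_m(X)$, up to a smooth factor, in each of the following ranges:
$$m\geq 2\ \text{ and }\ d \text{ large};\qquad\qquad d\geq 17\ \text{ and }\ m\text{ large}.$$
Moreover, $X$ need not be specially chosen: the proportion of the actions of $\mu_p$ for which the singularity appears tends to $1$ as $p$ grows. Components of toric jet schemes are varieties defined over $\Qb$, so this determines exactly which singularities they can have. The bound $m\geq 2$ is sharp (Proposition \ref{one}). We also prove that all the components are rational, while the intersection of two of them can have any non-trivial stable birational type defined over $\Qb$. We do not obtain a closed list of the components as in \cite{Mo1}, and we do not know the least dimension which can replace $17$.

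The main step is Proposition \ref{chart}. We rescale the parameter of the jets, and find in $P_m(X)$ an open set which is, up to a smooth factor, a deformation to the normal cone. The scheme being deformed has one equation for each lattice point in a certain finite set. It is universal by arithmetic constructions in the spirit of Mnëv's theorem \cite{LV}. Since only finitely many lattice points matter, the condition on the lattice is open, and ergodicity makes it generic. Ergodicity was used in a similar way by Kontsevich and Suhov \cite{KSu} for multidimensional continued fractions.

\section{Jet schemes of toric varieties}

Let $\K$ be an algebraically closed field of characteristic zero. Varieties are integral, points are closed unless otherwise stated, and irreducible components carry their reduced structure. Two pointed schemes have the same \emph{singularity type} if a third one has a smooth pointed morphism to each of them \cite{V}.

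We fix $m\geq 1$ and put $n=m+1$. The points of $X_m$ are the morphisms $\Spec \K[t]/(t^{n})\to X$. A function $x$ on $X$ gives a truncated series $x(t)=\sum_{j\leq m}x^{(j)}t^j$ whose coefficients are functions on $X_m$. We give the zero series the order $n$. We write $[t^j]F$ for the coefficient of $t^j$ in $F$, and $|a|$ for the sum of the coordinates of a vector $a$.

Let $X\subset\A^e$ be an affine toric variety with torus $T$. Its ideal is generated by the binomials $x^a-x^b$, where $a,b\in\N^e$ and $a-b$ lies in a lattice $L\subset\Z^e$. The component $P_m(X)$ is the closure of $T_m$. Hence \emph{its coordinate ring is the subalgebra of $\K[T_m]$ generated by the coefficients of the monomials which are regular on $X$}.

As in \cite{I}, \cite{CG} and \cite{Mo1}, we sort jets by their orders. For $w\in\{0,\ldots,n\}^e$ set
$$D_w=\{\gamma\in X_m\mid \ord_\gamma x_i=w_i,\ i=1,\ldots,e\}.$$
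We call $w$ \emph{admissible} if $\min(w\cdot a,n)=\min(w\cdot b,n)$ for all the binomials above. For $0\leq j\leq m$, let $M_j(w)$ be the quotient of $\Z^{\{i\,\mid\, w_i\leq j\}}$ by the subgroup generated by the $a-b\in L$ with $a,b\in\N^e$ and $w\cdot a=w\cdot b\leq j$.

\begin{prop}\label{strata}
The set $D_w$ is non-empty if and only if $w$ is admissible, and then
$$D_w\simeq \Hom(M_m(w),\K^*)\times\prod_{j<m}\Hom(M_j(w),\K).$$
In particular $\dim D_w=\sum_{j\leq m}\rk M_j(w)$. Every irreducible component of $X_m$ is the closure of a connected component of some $D_w$, and is a rational variety defined over $\Qb$.
\end{prop}

\begin{proof}
On $D_w$ the monomial $x^a$ has order $\min(w\cdot a,n)$, so admissibility is necessary. Assume it. For $w_i\leq m$, a series of order $w_i$ is uniquely written
$$x_i(t)=c_it^{w_i}\exp\Big(\sum_{k=1}^{m-w_i}\lambda_{ik}t^k\Big),\qquad c_i\neq 0.$$
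A binomial with $w\cdot a\geq n$ imposes nothing. A binomial with $w\cdot a=w\cdot b=j\leq m$ imposes $c^{a-b}=1$ and $\sum_i(a_i-b_i)\lambda_{ik}=0$ for $1\leq k\leq m-j$. So $c$ is a character of $M_m(w)$, and $(\lambda_{ik})_i$ is a linear form on $M_{m-k}(w)$. The last assertion follows because the finitely many $D_w$ cover $X_m$.
\end{proof}

The connected components of the $D_w$ will be called the \emph{strata} of $X_m$.

\begin{prop}\label{pure}
Let $D\subset D_w$ be a stratum. If $\overline D$ is not an irreducible component of $X_m$, it is a divisor in the closure of another stratum. Thus $\overline D$ is a component as soon as no admissible $w'\leq w$ has $\dim D_{w'}=\dim D_w+1$.
\end{prop}

\begin{proof}
Among the strata $D'\subset D_{w'}$ with $D'\neq D$ and $D\subset\overline{D'}$, choose one with $|w'|$ maximal. We have $w'\leq w$ by semicontinuity. The complement of $D'$ in $\overline{D'}$ is the zero set of $\prod_{w'_i\leq m}x_i^{(w'_i)}$, so it has pure codimension one. Let $E$ be a component of it containing $D$. The stratum of the generic point of $E$ has $D$ in its closure, and its vector of orders is strictly larger than $w'$. By maximality this stratum is $D$, and $E=\overline D$.
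\end{proof}

\begin{rem}
The numerical condition is not necessary. For $3\times 3$ matrices of rank at most one, $X_1$ has two components, of dimensions $10$ and $9$ \cite{KS}.
\end{rem}

\begin{prop}\label{one}
Let $B$ be a smooth plane quartic over $\Qb$ with no non-trivial automorphism. If $X$ is a toric variety, no point of a component of $X_1$ has the singularity type of the vertex of the cone over $B$.
\end{prop}

\begin{proof}
We may assume $X$ affine. A component $C$ is the closure of a stratum $(\K^*)^a\times\A^b$. By the proof of Proposition \ref{strata}, each coordinate of $\A^{2e}$ restricts to $0$, $c_i$ or $c_i\lambda_{i1}$ on this stratum. The non-zero ones are therefore Laurent monomials in finitely many linear forms on $\A^{a+b}$, among which we include the coordinates of $(\K^*)^a$. Let $U\subset\A^{a+b}$ be the complement of the corresponding hyperplanes. It is open in $C$.

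The wonderful compactification of $U$ \cite{DP} has a simple normal crossing boundary whose strata are all rational. The indeterminacy of its rational map to $\PP^{2e}$ is given by a monomial ideal, so it is removed by blowing up boundary strata \cite{Go}. The boundary strata remain rational under these blow-ups. We obtain a resolution $\widetilde C\to C$, which is an isomorphism over $U$, such that $\widetilde C\setminus U$ is a union of rational divisors.

Suppose that $C$ has a point of the given type. Near this point the singular locus $\Sigma$ is smooth of codimension two, its blow-up is smooth, and the exceptional divisor $E\to\Sigma$ has all its geometric fibres isomorphic to $B$. As $B$ has no automorphisms, $E$ is birational to $B\times\Sigma$. Over the two-dimensional local ring $\mathcal O_{C,\Sigma}$ this blow-up is the minimal resolution, so $\widetilde C$ dominates it. Hence $E$ is birational to a component of $\widetilde C\setminus U$. This is impossible, because a rational variety does not dominate $B$.
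\end{proof}

\section{Jet schemes of cyclic quotient singularities}

From now on $m\geq 2$. For a prime $p$ and $\mathbf a\in(\mathbb F_p^*)^d$, let $X_{\mathbf a}$ be the quotient of $\A^d$ by $\mu_p$ acting with weights $\mathbf a$. It is smooth away from the origin, and
$$X_{\mathbf a}=\Spec\K[M_{\mathbf a}\cap\R^d_{\geq 0}],\qquad M_{\mathbf a}=\{u\in\Z^d\mid \mathbf a\cdot u\equiv 0 \bmod p\}.$$
We say that a property holds for \emph{almost every cyclic quotient of dimension $d$} if the proportion of the $\mathbf a$ for which $X_{\mathbf a}$ has it tends to $1$ as $p\to\infty$.

Let $Z$ be a closed subscheme, with ideal $I$, of a smooth affine variety $V$. Its deformation to the normal cone is
$$\cD(Z,V)=\Spec\K[V][s,I/s].$$
It equals $V\times\K^*$ where $s\neq 0$, and its fibre $s=0$ is the normal cone of $Z$ in $V$ (\cite{F}, Chapter 5).

\begin{defi}\label{system}
A \emph{system of order $m$} consists of variables $x_0,\ldots,x_r$ with degrees $\delta_i\in\{1,\ldots,m\}$, where $\delta_0=\delta_1=1$, and of a polyhedral cone $\cC\subset\R^{r+1}$ containing $\N^{r+1}$, such that:
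\begin{enumerate}
\item the linear form $\deg u=\sum\delta_iu_i$ is positive on $\cC\setminus\{0\}$;
\item every lattice point of $\cC$ outside $\N^{r+1}$ has degree at least $m-1$.
\end{enumerate}
We identify $u$ with the monomial $x^u$. We denote by $\cW$ the finite set of lattice points of $\cC$ outside $\N^{r+1}$ whose degree is exactly $m-1$.
\end{defi}

To a system we attach the space $V$ of tuples $(Q_0,\ldots,Q_r)$ of polynomials in a variable $\tau$ such that
$$\deg Q_i\leq\delta_i,\qquad Q_0(0)=1,\qquad Q_i(0)\neq 0,\qquad \kappa:=(Q_1/Q_0)'(0)\neq 0.$$
It is an affine open subset of an affine space. We define $Z\subset V$ by the ideal
$$I=\big(\,[\tau^m]\,Q^u\ \mid\ u\in\cW\,\big),\qquad Q^u=\textstyle\prod_i Q_i^{u_i}.$$

A lattice $M\subset\R^d$ is \emph{adapted} to the system if it has a basis, written multiplicatively $x_0,\ldots,x_r,y_1,\ldots,y_l$ with $l\geq 1$, such that the following holds when we put $\deg y_b=m$:
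\begin{enumerate}
\item[(a)] $\deg$ is positive on $\R^d_{\geq0}\setminus\{0\}$;
\item[(b)] $\R^d_{>0}$ contains the $x_i$, the elements of $\cW$, and the monomials
\begin{equation}\label{ties}
y_b\,\frac{x_i}{x_0^{\delta_i}}\Big(\frac{x_1}{x_0}\Big)^j,\qquad 1\leq b\leq l,\quad 0\leq i\leq r,\quad 0\leq j\leq 2m+1;
\end{equation}
\item[(c)] every point of $M\cap\R^d_{\geq 0}$ of degree at most $m-1$ involves no $y_b$ and lies in $\cC$.
\end{enumerate}

\begin{lem}\label{lattice}
Suppose that $\cC$ is defined by $F$ linear inequalities, and let $d>F$. Then $M_{\mathbf a}$ is adapted to the system for almost every cyclic quotient $X_{\mathbf a}$ of dimension $d$.
\end{lem}

\begin{proof}
We first construct one adapted lattice. Repeating inequalities, we may write $\cC=\{\varphi_1\geq 0,\ldots,\varphi_F\geq 0\}$ with $F=d-1$. By Definition \ref{system}(1), the map $\varphi=(\varphi_i):\R^{r+1}\to\R^F$ is injective, and $\deg$ is a combination of the $\varphi_i$ with strictly positive coefficients. Add a small positive multiple of $\deg$ to each $\varphi_i$, and rescale. Then $|\varphi(u)|=\deg u$, and each $\varphi_i$ is positive on $\cC\setminus\{0\}$. By compactness, a lattice point with $\varphi(u)\geq 0$ and $\deg u\leq m-1$ still lies in $\cC$.

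Put $l=d-r-1$. The space $E=\R^F/\varphi(\R^{r+1})$ has dimension $l-1\geq 0$, and the vectors with coordinate sum zero map onto it. So we can choose $\beta_1,\ldots,\beta_l\in\R^F_{>0}$, with $|\beta_b|=m-\frac12$, such that the $\beta_b-\beta_1$, $b\geq 2$, give a basis of $E$. For a small $\eta>0$, send $x^uy^h$ to the point $(v_0,v)\in\R\times\R^F$ given by
$$v_0=(1-\eta)\deg u+\tfrac12|h|,\qquad v=\eta\,\varphi(u)+\sum_bh_b\beta_b .$$
Then $v_0+|v|=\deg(x^uy^h)$, and
\begin{equation}\label{height}
(1-\eta)|v|-\eta v_0=\big(m-\tfrac12-m\eta\big)\,|h| .
\end{equation}
This map is injective on real points. Indeed, if $(v_0,v)=0$, then $|h|=0$ by \eqref{height}, then $h=0$ by projection to $E$, and finally $u=0$. So the integral points are sent onto a lattice $M\subset\R^d$, which satisfies (a). Condition (b) is clear for the $x_i$ and for $\cW$. It holds for \eqref{ties} because these points tend to $(\frac12,\beta_b)$ as $\eta\to0$.

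For (c), let $(v_0,v)\in M\cap\R^d_{\geq 0}$ have degree at most $m-1$. The left side of \eqref{height} lies between $-\eta(m-1)$ and $m-1$. For small $\eta$ this forces the integer $|h|$ to vanish, and then $|v|=\eta\deg u\leq\eta(m-1)$. The class of $v$ in $E$ is $\sum h_b(\beta_b-\beta_1)$, which belongs to a lattice independent of $\eta$. For small $\eta$ it must be zero. So $h=0$ and $\varphi(u)\geq 0$, which proves (c).

Conditions (a), (b) and (c) are together stable under small changes of the basis. This is clear for (a) and (b). For (c), note that the part of $\R^d_{\geq 0}$ where $\deg\leq m-1$, read in the basis, is a compact simplex which varies continuously. It therefore gains no lattice point. The three conditions are also preserved by positive diagonal matrices. Hence the adapted lattices of covolume one form a non-empty open subset $\Omega$ of $SL_d(\R)/SL_d(\Z)$, invariant under the positive diagonal subgroup. This subgroup acts ergodically by Moore's theorem \cite{Moo}, so $\Omega$ has measure $1$.

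Finally, the sublattices of index $p$ of $\Z^d$, multiplied by $p^{-1/d}$, become equidistributed in $SL_d(\R)/SL_d(\Z)$ as $p\to\infty$ (\cite{COU}, \cite{GM}). Since $\Omega$ is open, the proportion of them lying in $\Omega$ tends to $1$. These sublattices are the $M_{\mathbf a}$ with $\mathbf a\in\PP^{d-1}(\mathbb F_p)$, and the proportion of the $\mathbf a$ with a zero coordinate tends to $0$.
\end{proof}

\begin{prop}\label{chart}
If $M_{\mathbf a}$ is adapted to a system of order $m$, then $P_m(X_{\mathbf a})$ has an open subset isomorphic to $\cD(Z,V)\times(\K^*)^l\times\A^N$ for some $N$. On this subset $s=x_0^{(0)}$.
\end{prop}

\begin{proof}
Let $A\subset\K(T_m)$ be the coordinate ring of $P_m(X_{\mathbf a})$. Put $s=x_0^{(0)}\in A$ and $\tau=t/s$. We define polynomials $g_i$ and $G_b$, of degree at most $m$, by
$$x_i(t)=s^{\delta_i}g_i(\tau),\qquad y_b(t)=s^mG_b(\tau).$$
Let $Q_i$ be the part of $g_i$ of degree at most $\delta_i$. Then $Q_0(0)=1$ and
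\begin{equation}\label{gi}
g_i=Q_i+\sum_{j>\delta_i}s^{j-\delta_i}x_i^{(j)}\tau^j .
\end{equation}
The field $\K(T_m)$ is freely generated by $s$, the coefficients of the $Q_i$ other than $Q_0(0)$, the $x_i^{(j)}$ with $j>\delta_i$, and the coefficients of the $G_b$. Let $S$ be the polynomial ring on these elements, localized at $\kappa$, the $Q_i(0)$ and the $G_b(0)$. Then $S[I/s]$ is the coordinate ring of $\cD(Z,V)\times(\K^*)^l\times\A^N$. We shall prove that it is obtained from $A$ by inverting finitely many elements.

\emph{We have $A\subset S[I/s]$.} The $g_i$ and $G_b$ are units of $S[[\tau]]$. So a Laurent monomial of degree $k$ has the form $s^kH(\tau)$ with $H\in S[[\tau]]$, and its coefficient of $t^j$ lies in $s^{k-j}S$. If $k\geq m$, all its coefficients lie in $S$. By (c), a regular monomial of degree less than $m$ lies in $\N^{r+1}$ or in $\cW$. In the first case its coefficients are polynomials in the $x_i^{(j)}$, which lie in $S$. In the second case only the coefficient of $t^m$ can fail to lie in $S$. Since $g_i\equiv Q_i$ modulo $s$, we have
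\begin{equation}\label{top}
[t^m]\,x^u\ \in\ s^{-1}[\tau^m]\,Q^u+S,\qquad u\in\cW .
\end{equation}

\emph{A localization of $A$ contains $S$.} We use the monomials \eqref{ties} and Prony's method of moments. Put $q=g_1/g_0$ and $\alpha=q(0)$. Then $q'(0)=\kappa$. Taking $i=0$ in \eqref{ties}, we see that
$$\mu_j:=[\tau^m]\,G_1q^j\ \in A,\qquad 0\leq j\leq 2m+1 .$$
The matrix $(\mu_{j+k})_{0\leq j,k\leq m}$ is the Gram matrix of $1,q,\ldots,q^m$ for the bilinear form $(H,H')\mapsto[\tau^m]G_1HH'$ on $S[\tau]/(\tau^n)$. Its determinant is therefore $\Delta=\pm G_1(0)^n\kappa^{mn}$, a unit of $S$. As $(q-\alpha)^n\equiv0$ modulo $\tau^n$, we have
$$\sum_{k=0}^m\binom nk(-\alpha)^{n-k}\mu_{j+k}=-\mu_{j+n},\qquad 0\leq j\leq m.$$
Cramer's rule, for the unknown of index $k=m$, gives $n\alpha\in A[1/\Delta]$. The constant terms of $g_0$ and $g_1$ are $1$ and $\alpha$, and their other coefficients $s^{j-1}x_i^{(j)}$ lie in $A$. So $g_0^{\pm1}$ and $q$ have their coefficients in $A[1/\Delta]$.

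Put $A'=A[1/\Delta][1/\kappa]$. Then $1,q,\ldots,q^m$ is a basis of $A'[\tau]/(\tau^n)$. Hence, if a series $H$ satisfies $[\tau^m]Hq^j\in A'$ for $0\leq j\leq m$, its coefficients up to order $m$ lie in $A'$. By \eqref{ties} this applies to $H=G_b$ and to $H=G_1g_i/g_0^{\delta_i}$. After inverting the $G_b(0)$ we obtain all the coefficients of the $g_i$. After inverting also the $Q_i(0)$ we obtain a ring $A''$ containing $S$.

By \eqref{top}, $A''$ contains $S[I/s]$. All the elements that we have inverted are units of $S$, so $A''=S[I/s]$.
\end{proof}

We now construct two families of systems for which $Z$ is arbitrary. In the next two propositions, $Y$ is obtained by base change from an affine scheme of finite type over $\Q$, and $y$ is a point of $Y$. We write $\sigma_k(z_J)$ for the $k$-th elementary symmetric function of the $z_i$, $i\in J$, and $x^J$ for $\prod_{i\in J}x_i$.

\begin{prop}\label{fixm}
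For every $m\geq 2$ there is a system of order $m$ such that an open subscheme of $Z$ is isomorphic to an open subscheme of some $Y\times\A^N$ which meets $\{y\}\times\A^N$.
\end{prop}

\begin{proof}
Give all the variables degree $1$. Let $\cC$ be generated by $x_0,\ldots,x_r$ and by some of the monomials
\begin{equation}\label{words}
x^J/x_0^{k+1},\qquad k\in\{1,2\},\quad J\subset\{1,\ldots,r\},\quad \#J=m+k .
\end{equation}
They have degree $m-1$. We claim that any choice gives a system, and that $\cW$ is the set of chosen monomials.

Let $x^a/x_0^c$, with $a\in\N^r$ and $c\geq 1$, be a lattice point of $\cC$ of degree at most $m-1$. Write it as a non-negative real combination of the generators. Every generator satisfies $(m+2)c\leq 3|a|$, with equality only for those in \eqref{words} with $k=2$; here we use $m\geq 2$. Thus
$$m-1\geq|a|-c\geq|a|\,\frac{m-1}{m+2},$$
and $|a|\leq m+2$. Since $c\geq 1$, some generator $x^J/x_0^{k+1}$ occurs, and $x^J$ divides $x^a$ because $a$ is integral. If $|a|=m+2$, the inequalities are equalities, so $k=2$, $x^a=x^J$ and $c=3$. Otherwise $|a|=m+1$, $k=1$ and $x^a=x^J$. Then no other generator from \eqref{words} occurs, so $c\leq 2$, and the degree forces $c=2$. This proves the claim.

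Write $Q_i=\alpha_i(Q_0+z_i\tau)$ for $i\geq 1$. For a monomial \eqref{words},
$$Q^J/Q_0^{k+1}=\alpha^J\sum_j\sigma_j(z_J)\,\tau^jQ_0^{m-1-j}.$$
The terms with $j<m$ are polynomials of degree less than $m$. So the coefficient of $\tau^m$ is $\alpha^J\sigma_m(z_J)$. We restrict to the open set where all $z_i\neq0$; there $\kappa=\alpha_1z_1\neq 0$ automatically. Put $\zeta_i=1/z_i$. The coordinates $\alpha_i$ and $Q_0'(0)$ are free, and the equations of $Z$ become
\begin{equation}\label{sym}
\sigma_k(\zeta_J)=0,\qquad \#J=m+k,
\end{equation}
for the chosen pairs $(k,J)$. It remains to choose these pairs.

Put $\xi_1=0$ and $\xi_2=1$. After adding variables, we can define $Y$ in an affine space with coordinates $\xi_3,\xi_4,\ldots$ by equations $\sigma_k(\xi_J)=\sigma_k(\xi_{J'})$ of two kinds:
\begin{itemize}
\item $k=1$ and $\#J=\#J'\leq 2$;
\item $k=2$ and $\#J=\#J'=3$, where $\sigma_1(\xi_J)=\sigma_1(\xi_{J'})$ follows from the equations of the first kind.
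\end{itemize}
Indeed, equations of the first kind copy variables, set them equal to zero, and form sums and differences through $a+b=c+0$. Products come from the equation $\sigma_2(c+1,a,b)=\sigma_2(c,a+b+1,0)$, which reads $c=ab+a+b$.

Set $\zeta_i=\lambda+\omega\xi_i$. Then $\lambda,\omega,\xi_3,\xi_4,\ldots$ are coordinates on the open set $\zeta_1\neq\zeta_2$. For each equation, add a set $O$ of $m+k-\#J\geq 1$ new variables $\zeta_o$, and impose the two equations
$$\sigma_k(\zeta_{J\cup O})=0,\qquad \sigma_k(\zeta_{J'\cup O})=0,$$
which have the form \eqref{sym}. For $k=1$ their difference is $\omega$ times the given equation. For $k=2$ it is $\omega^2$ times the given equation, modulo those of the first kind. Pick $o\in O$ and put $J''=(J\cup O)\setminus\{o\}$. Where $\sigma_{k-1}(\zeta_{J''})\neq 0$, the first equation says
$$\zeta_o=-\sigma_k(\zeta_{J''})/\sigma_{k-1}(\zeta_{J''}).$$
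So an open subscheme of \eqref{sym} is isomorphic to an open subscheme of the product of $Y$ by the affine space of $\lambda$, $\omega$ and the remaining new variables. Take the point $y$, put $\omega=1$, and give the remaining new variables the value $\lambda$. The $\lambda+\xi_i$, $\sigma_{k-1}(\zeta_{J''})$ and $\sigma_k(\zeta_{J''})$ are then non-zero polynomials in $\lambda$. For general $\lambda$ we get a point of this open subscheme with no zero coordinate $\zeta_i$.
\end{proof}

In the second family the number of variables is fixed. The information is carried by the values of the $Q_i$ at the roots of one of them.

\begin{prop}\label{fixd}
For every large enough $m$ there is a system of order $m$, whose cone is defined by $16$ inequalities, such that $Z$ has a point with the singularity type of $(Y,y)$.
\end{prop}

\begin{proof}
We use the theorem of Mnëv and Sturmfels for schemes \cite{LV}, after base change from $\Z$ to $\K$. It says that the type of $(Y,y)$ appears on a scheme of configurations of distinct points of $\PP^2$, locally defined by the collinearity of certain triples. (In \cite{LV} the lines are also recorded and four points are fixed. The lines are determined by the points, and freeing the four points multiplies the scheme by $PGL_3$.)

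Replace each point by a chain of copies, one for each triple containing it, and require consecutive copies to be equal. The triples are now disjoint. So are the odd links of the chains, and so are the even links. We obtain an integer $N$ and three partitions of $\{1,\ldots,N\}$ into blocks of size $1$, $2$ or $3$. They define a scheme $\Gamma\subset(\PP^2)^N$: the points of a block of size $2$ are equal, and those of a block of size $3$ are collinear. The type of $(Y,y)$ appears at a configuration $\gamma\in\Gamma$ in which each block of size $3$ consists of distinct points.

Let $m=\ell+N^2+1$ with $\ell>N^2+2N$. We take twelve variables: $x_0,x_1$ of degree $1$; $f,p_1,p_2,p_3,q_1,q_2,q_3$ of degree $N$; and $h_1,h_2,h_3$ of degree $\ell$. Write $u(x)$ for the exponent of a variable $x$, and put $c=-u(f)$. We define $\cC$ by the eleven inequalities $u(x)\geq 0$, $x\neq f$, and the five inequalities
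\begin{gather*}
c\leq\sum_i u(h_i),\qquad c\leq\sum_k u(p_k),\\
c\leq\sum_{i'\neq i}u(h_{i'})+\frac{Nu(q_i)+u(x_0)}{N^2}\qquad(i=1,2,3).
\end{gather*}
If $c>0$ then $\deg u\geq(\ell-N)\sum_iu(h_i)>0$. So the degree is positive on $\cC\setminus\{0\}$. Consider a lattice point of $\cC$ with $c\geq 1$ and degree at most $m-1$. Since $2(\ell-N)>m-1$, it contains exactly one $h_i$, with exponent $1$, and $c=1$. It also contains some $p_k$, and $Nu(q_i)+u(x_0)\geq N^2$. Its degree is therefore at least $\ell+N+N^2-N=m-1$. So we have a system, and $\cW$ consists of the monomials
$$h_i\,p_k\,q_i^j\,x_0^{N(N-j)}/f,\qquad 1\leq i,k\leq 3,\quad 0\leq j\leq N .$$

We denote also by $f,p_k,q_i,h_i$ the corresponding polynomials in $\tau$. Consider the open part of $V$ where $f$ has $N$ simple roots, none of them a root of $Q_0$. We pass to the étale cover on which these roots $\tau_1,\ldots,\tau_N$ are numbered, and put
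$$\mathbf p_\nu=\big(p_k(\tau_\nu)\big)_k\in\A^3,\qquad a_{i\nu}=\frac{q_i(\tau_\nu)}{Q_0(\tau_\nu)^N},\qquad w_{i\nu}=-\frac{h_i(\tau_\nu)\,Q_0(\tau_\nu)^{N^2}}{f'(\tau_\nu)\,\tau_\nu^{\,n}} .$$
By Lagrange interpolation these functions define a smooth morphism to an affine space. It is surjective, because the constant terms of the $p_k,q_i,h_i$ can be made non-zero by adding multiples of $f$.

For $u\in\cW$, the rational function $Q^u$ is the sum of a polynomial of degree at most $m-1$ and of its polar parts at the $\tau_\nu$. Moreover $[\tau^m](\tau-\tau_\nu)^{-1}=-\tau_\nu^{-n}$. So on our cover $Z$ is the inverse image of the scheme $Z'$ defined by
\begin{equation}\label{moments}
\sum_{\nu=1}^Nw_{i\nu}\,a_{i\nu}^j\,\mathbf p_\nu=0,\qquad 1\leq i\leq 3,\quad 0\leq j\leq N.
\end{equation}

We choose a point of $Z'$ as follows. The $\mathbf p_\nu$ are non-zero vectors representing $\gamma$. The $a_{i\nu}$ are constant on each block of the $i$-th partition, with different values on different blocks. On a block of size $1$ we put $w_{i\nu}=0$. On a larger block the $w_{i\nu}$ are the coefficients of a non-trivial linear relation between its vectors; they are all non-zero.

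Let $R$ be the local ring of $Z'$ at this point. We fix $i$ and drop it from the notation. Dividing by $\prod_\nu(T-a_\nu)$, we deduce from \eqref{moments} that $\sum_\nu w_\nu\phi(a_\nu)\mathbf p_\nu=0$ for every $\phi\in R[T]$. The polynomials $\prod_{\nu\in\beta}(T-a_\nu)$ attached to the blocks $\beta$ are pairwise comaximal. By the Chinese remainder theorem,
$$\sum_{\nu\in\beta}w_\nu\phi(a_\nu)\mathbf p_\nu=0\qquad\text{for every block $\beta$ and every }\phi\in R[T].$$
Take $\phi=T-a_{\nu_0}$ with $\nu_0\in\beta$. The other vectors of the block are linearly independent modulo the maximal ideal, and their coefficients $w_\nu$ are units. So the $a_\nu$, $\nu\in\beta$, are all equal in $R$.

Thus, near our point, $Z'$ is defined by two conditions for each block: its $a_\nu$ are equal, and $\sum_{\nu\in\beta}w_\nu\mathbf p_\nu=0$. For a block of size $1$ this says $w_\nu=0$. For a block of size $2$ or $3$ it says that the points are equal or collinear, and it determines the $w_\nu$ up to a common unit. Hence the $\mathbf p_\nu$ define a smooth morphism from a neighbourhood of our point in $Z'$ to $\Gamma$, which sends this point to $\gamma$.
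\end{proof}

It remains to pass from $Z$ to $\cD(Z,V)$. The first lemma is a standard property of the deformation to the normal cone. The second is an application of Newton's method, in the form used by Tougeron \cite{T}.

\begin{lem}\label{indep}
Let $z\in Z\subset V$ with $V$ smooth. The set of singularity types of the points of $\cD(Z,V)$ over $(z,0)\in V\times\A^1$ depends only on the singularity type of $(Z,z)$.
\end{lem}

\begin{proof}
If $V'\to V$ is smooth, then $\cD(Z\times_VV',V')=\cD(Z,V)\times_VV'$. So this operation does not change the set of types. Locally, every smooth morphism $Z'\to Z$ is obtained in this way, by lifting its equations. It remains to compare two embeddings $Z\subset V_1$ and $Z\subset V_2$, and it is enough to compare the first with $Z\subset V_1\times V_2$.

Working near $z$, choose an étale map $\psi_2:V_2\to\A^k$, and a map $\psi_1:V_1\to\A^k$ which agrees with it on $Z$. Then $(\mathrm{pr}_1,\psi_2-\psi_1):V_1\times V_2\to V_1\times\A^k$ is étale, and $Z$ is locally the inverse image of $Z\times\{0\}$. We conclude because $\cD(Z\times\{0\},V_1\times\A^k)\simeq\cD(Z,V_1)\times\A^k$.
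\end{proof}

\begin{lem}\label{newton}
Let $Y$ be a variety defined over $\Qb$, and let $y\in Y$. There is a closed subscheme $Y'\subset\A^k$, defined over $\Qb$, such that $\cD(Y',\A^k)$ has a point with the singularity type of $(Y,y)$.
\end{lem}

\begin{proof}
We may assume $Y$ affine. We work over $\Qb$ and extend scalars at the end. Let $R$ be the coordinate ring of $Y$, and $R_0=\Qb[z_1,\ldots,z_{k-1}]\subset R$ a Noether normalization. Let $\theta\in R$ be a primitive element of the extension of fraction fields, with minimal polynomial $f\in R_0[T]$. We can write $R=R_0[\theta,g_1(\theta)/c,\ldots,g_j(\theta)/c]$ with $g_i\in R_0[T]$ and $0\neq c\in R_0$. In the field $\Qb(z,T)$ we set
$$u=-\frac{f(T)}{cf'(T)^2},\qquad A=R_0[T,\,u,\,g_1(T)/c,\ldots,g_j(T)/c].$$

By Taylor's formula, $f(T+cf'(T)h)=f(T)+cf'(T)^2H$, where $H\in R_0[T,h]$ and $H\equiv h$ modulo $h^2$. Put $J=(1+cf''(T)h)\,\partial H/\partial h$ and
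$$A'=A[h,1/J]/(H-u),\qquad R'=R[T,h,1/J]/(T+cf'(T)h-\theta).$$
Then $A'$ is étale over $A$, and $R'$ is étale over $R[h]$. The smooth morphism $\Spec R'\to\Spec R$ is surjective, since it has the section $T=\theta$, $h=0$. By flatness, $cf'(T)$ is not a zero divisor in $A'$. It is not one in $R'$ either, because there it divides $cf'(\theta)$, a non-zero element of $R$.

In $R'$ we have $0=f(\theta)=f(T)+cf'(T)^2H$ and $g_i(T)\equiv g_i(\theta)$ modulo $c$. So the natural map $A\to R'[1/cf'(T)]$ takes values in $R'$ and sends $u$ to $H$. It extends to a map $A'\to R'$. In $A'$ the element $T+cf'(T)h$ is a root of $f$, congruent to $T$ modulo $c$. Sending $\theta$ to it defines a map $R\to A'[1/c]$ with values in $A'$, which extends to $R'\to A'$. Both maps fix $R_0$, $T$ and $h$. They are therefore inverse to each other after inverting $cf'(T)$, and so also before. Hence every singularity type of $Y$ appears on $\Spec A$.

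Finally, write $A=\Qb[z,T][F_1/F_0,\ldots,F_{j+1}/F_0]$ with polynomials $F_i$, and let $Y'$ be defined by $(F_0,\ldots,F_{j+1})$. The open subset of $\cD(Y',\A^k)$ where $F_0/s$ is invertible is $\Spec A[(F_0/s)^{\pm1}]$, the product of $\Spec A$ by a one-dimensional torus.
\end{proof}

\begin{thm}\label{main}
Let $Y$ be a variety defined over $\Qb$, and let $y\in Y$. Consider the following statement: for almost every cyclic quotient $X$ of dimension $d$, the principal component $P_m(X)$ has a point with the singularity type of $(Y,y)$.
\begin{enumerate}
\item For every $m\geq 2$, the statement holds for all large enough $d$.
\item There is an integer $m_0$ such that it holds for all $m\geq m_0$ and all $d\geq 17$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $y$ is a singular point. By Lemma \ref{newton}, its type appears at a point of $\cD(Y',\A^k)$. This point is singular, so it lies over $(y',0)$ for some $y'\in Y'$. The scheme $Y'$ has a model over a number field. If we view this model as a scheme over $\Q$ and extend scalars to $\K$, we obtain a scheme in which $Y'$ is open.

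We can therefore apply Proposition \ref{fixm} in case (1) and Proposition \ref{fixd} in case (2). We get a system of order $m$ such that the type of $(Y',y')$ appears on $Z$. By Lemma \ref{indep}, the type of $(Y,y)$ appears on $\cD(Z,V)$. Let $F$ be the number of inequalities defining the cone; in case (2), $F=16$. For $d>F$ the statement follows from Lemma \ref{lattice} and Proposition \ref{chart}.
\end{proof}

\begin{rem}
By Proposition \ref{one}, part (1) fails for $m=1$. One cannot bound $m$ and $d$ at the same time, since $\dim P_m(X)=(m+1)d$. The theorem concerns the variety $P_m(X)$; at the points that we construct, the scheme $X_m$ may have other components.
\end{rem}

\begin{cor}
Fix $m\geq2$ and take $d$ large, or fix $d\geq 17$ and take $m$ large. For almost every cyclic quotient $X$ of dimension $d$, the variety $P_m(X)$ is not normal, and its normalization is not Cohen--Macaulay.
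\end{cor}

\begin{proof}
Apply Theorem \ref{main} to a cusp, and to the cone over a projectively normal abelian surface.
\end{proof}

\begin{cor}
Let $m\geq 2$, and let $Y$ be a variety defined over $\Qb$ which is not stably rational. For $d$ large and almost every cyclic quotient $X$ of dimension $d$, the intersection of $P_m(X)$ with some other component of $X_m$ has a component stably birational to $Y$.
\end{cor}

\begin{proof}
We may assume $Y$ smooth and affine. As in the proof of Theorem \ref{main}, Proposition \ref{fixm} gives a system for which $Z$ has a smooth open subset stably birational to $Y$. Over this subset the normal cone is a vector bundle. By Lemma \ref{lattice} and Proposition \ref{chart}, for almost every $X$ we get a prime divisor $E$ of $P_m(X)$ which is stably birational to $Y$. It is disjoint from $T_m$, since $x_0^{(0)}$ vanishes on it.

Let $D$ be the stratum containing the generic point of $E$. It is rational and $E$ is not, so $\dim D>\dim E$. Since $D$ is disjoint from $T_m$, it is not contained in $P_m(X)$. So it lies in another component $C$, and the divisor $E$ is a component of $P_m(X)\cap C$.
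\end{proof}

Our last corollary concerns the scheme $X^0_m$ of jets centred at the fixed point of the torus, which is the scheme studied in \cite{Mo1}.

\begin{cor}
Let $m\geq 4$. Every singularity type of a variety defined over $\Qb$ appears on an irreducible component of $X^0_m$, for some normal affine toric variety $X$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the type appears on $P_{m-2}(X')$ for a cyclic quotient $X'$. Take a normal projective toric compactification of $X'$, and embed it by a high multiple of an ample divisor. The affine cone $X\subset\A^e$ is then normal and its ideal is generated by quadrics \cite{BGT}. It contains $X'\times\K^*$ as an open set, so the type appears on $P_{m-2}(X)$. A jet $t\gamma(t)$ lies on $X$ if and only if the quadrics vanish on $\gamma$ modulo $t^{m-1}$. Hence $X^0_m\simeq X_{m-2}\times\A^e$, and $P_{m-2}(X)\times\A^e$ is one of its components.
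\end{proof}

\end{document}
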